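\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{open}{Open Problem}

\begin{document}
\title{The exact length of the shortest $k$-radius sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence over an alphabet of size $n$ is a $k$-radius sequence if every two distinct symbols appear somewhere at most $k$ places apart. Write $f_k(n)$ for the least length of such a sequence. For general fixed $k$, the best previous estimate was $f_k(n)=n^2/2k+O(n\log n)$. We determine $f_k(n)$ exactly for all $k\geq 2$ and all $n\geq k^C$, where $C$ is an absolute constant: if $n-1=2kr-t$ with $0\leq t<2k$, then $f_k(n)=rn+\max(k-t,0)$. This formula fails for some $n$ of order $k^2$, so the range is best possible up to the value of $C$.
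\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite sequence over an alphabet of size $n$ is an $n$-ary \emph{$k$-radius sequence} if, for every two distinct symbols, some occurrence of the first is within distance $k$ of some occurrence of the second. For example, $0,1,2,3,4,5,6,0,1,2$ is a $7$-ary $3$-radius sequence. The least possible length is denoted by $f_k(n)$. Jaromczyk and Lonc~\cite{JL} were led to this function by a caching problem: it counts the read operations needed to bring every pair of $n$ objects together in a first-in first-out cache of size $k+1$.

Counting pairs gives $f_k(n)>\frac1k\binom n2$. Ghosh~\cite{Ghosh} determined $f_1(n)$, and Jaromczyk and Lonc found the leading term of $f_2(n)$. The main theorem of Blackburn and McKee~\cite{BM} states that
\begin{equation}\label{E:BM}
f_k(n)=\frac1k\binom n2+O(n^2/\log n)
\end{equation}
for each fixed $k$ such that a certain cluster of $k$ hypercubes tiles $\mathbb{Z}^{\pi(k)}$. Blackburn~\cite{Blackburn} showed that the leading term is correct for every $k$. Jaromczyk, Lonc and Truszczy\'nski~\cite{JLT} reduced the error term to $O(n^{1+\epsilon})$, and D\k{e}bski, Lonc and Rz\k{a}\.zewski~\cite{DLR} reduced it to $O(n\log n)$. To our knowledge this is the best estimate available for general fixed $k$. When $k=2$, Bondy, Lonc and Rz\k{a}\.zewski~\cite{BLR} found $f_2(n)$ to within a constant for all $n$, and exactly for all but some special values. Asymptotic results for $k$ growing with $n$ appear in~\cite{DL,JLT}.

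We determine $f_k(n)$ exactly, as soon as $n$ exceeds a fixed power of $k$. Define integers $r$ and $t$ by
\begin{equation}\label{E:rt}
n-1=2kr-t,\qquad 0\leq t<2k.
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $k\geq2$ and all $n\geq k^C$,
\[
f_k(n)=rn+\max(k-t,0)=\frac1k\binom n2+\frac{tn}{2k}+\max(k-t,0).
\]
\end{theorem}

For $k=1$ this is Ghosh's formula. The theorem shows that the true error term in~\eqref{E:BM} is less than $n$, and equals $k$ when $n\equiv1\bmod 2k$. The exponent $C$ cannot be less than $2$ (Proposition~\ref{prop:small}). Our value of $C$ is large, and we do not compute it. The upper bound comes from the following analogue of Euler's theorem, in which the congruence is clearly necessary.

\begin{theorem}\label{thm:tour}
There is an absolute constant $C$ with the following property. If $k\geq2$, $n\geq k^C$ and $n\equiv1\bmod 2k$, then there is a cyclic sequence on $n$ symbols in which every two distinct symbols occur within distance $k$ exactly once, and no symbol occurs within distance $k$ of itself.
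\end{theorem}

For $k=2$ and large $n$, this is the two-dimensional case of a theorem of Glock, Parczyk, Rathke and Szab\'o~\cite{GPRS} on `extra-tight' Euler tours in hypergraphs.

Our proof starts from the fact that exchanging two adjacent terms of a sequence affects only four pairs. We cover almost all pairs algebraically, and use such exchanges to correct the errors. Several of the ingredients have precedents. Algebraic coverings of complete multipartite graphs were applied to this problem in~\cite{JLT}. Our absorbing words are in the spirit of the absorbers of Barber, K\"uhn, Lo and Osthus~\cite{BKLO}, and the idea of rearranging an algebraic decomposition on small subspaces is due to Keevash~\cite{Keevash}. The subspaces we use have dimension at most two, whatever the value of $k$, and this is what keeps the bound on $n$ polynomial.

The paper is arranged as follows. In \S\ref{sec:prelim} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:tour}. In \S\ref{sec:ops} and \S\ref{sec:absorb} we develop some operations on sequences. In \S\ref{sec:flex} we build a decomposition that allows prescribed exchanges, and in \S\ref{sec:gadget} we use it to handle a complete multipartite graph with a few extra edges. We prove Theorem~\ref{thm:tour} in \S\ref{sec:complete}, and list open problems in \S\ref{sec:open}.

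\section{Preliminaries}\label{sec:prelim}

\subsection{Elementary results on $k$-radius sequences}

We claim no novelty for the lower bound; see~\cite{BLR,JL} for bounds of this kind.

\begin{lemma}\label{lem:lower}
For $n\geq2$ we have $f_k(n)\geq rn+\max(k-t,0)$.
\end{lemma}
\begin{proof}
Take a shortest $k$-radius sequence. Its first $k+1$ terms are distinct, as the earlier of two equal terms could be deleted. Each term is within distance $k$ of at most $2k$ others, so each symbol occurs at least $r$ times. A term in position $i\leq k-t$ is within distance $k$ of at most $2k-t-1$ others. Since $2k(r-1)+(2k-t-1)<n-1$, its symbol occurs at least $r+1$ times.
\end{proof}

\begin{lemma}\label{lem:reduction}
If a cyclic sequence as in Theorem~\ref{thm:tour} exists on $n+t=2kr+1$ symbols, then $f_k(n)\leq rn+\max(k-t,0)$.
\end{lemma}
\begin{proof}
Every symbol occurs $r$ times. Choose $t'=\min(t,k)$ consecutive terms, write out the cyclic sequence so that they come last, and then repeat the first $k-t'$ terms. Every pair of symbols that avoids the chosen terms still occurs within distance $k$. Now delete all occurrences of $t$ symbols, including the $t'$ chosen ones. This increases no distance, and leaves at most $rn+k-t'$ terms.
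\end{proof}

So Theorem~\ref{thm:tour} implies Theorem~\ref{thm:main}. Some lower bound on $n$ is needed.

\begin{proposition}\label{prop:small}
If $n=2kr+1$ and $2\leq r\leq k/6$, then $f_k(n)>rn+k$.
\end{proposition}
\begin{proof}
Suppose that $f_k(n)=rn+k$. By the proof of Lemma~\ref{lem:lower}, there are $n-k$ symbols that occur exactly $r$ times in a shortest sequence. Each of these meets every other symbol exactly once within distance $k$, and never meets itself. Divide the sequence into at most $2r^2+1$ intervals of length at most $k+1$. Each of the $n-k$ symbols lies in $r$ intervals, and no two lie in the same pair of intervals. Hence $(n-k)\binom r2\leq\binom{2r^2+1}2$. As $n-k>k(2r-1)$, this gives
\[
k<\frac{2r(2r^2+1)}{(2r-1)(r-1)}\leq 6r,
\]
a contradiction.
\end{proof}

\subsection{Three quoted theorems}

From now on $k\geq2$, and all implied constants are absolute. We write $K_j(m)$ for the complete $j$-partite graph with parts of size $m$. The first theorem follows from Wilson's result that there are at least $m^{1/17}-2$ mutually orthogonal Latin squares of each large order $m$.

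\begin{theorem}[Wilson~\cite{Wilson}]\label{thm:wilson}
There is an integer $C_0$ such that $K_j(m)$ decomposes into copies of $K_j$ whenever $j\geq3$ and $m\geq j^{C_0}$.
\end{theorem}

\begin{theorem}[Baker, Harman and Pintz~\cite{BHP}]\label{thm:primes}
For all large $x$, the interval $[x-x^{0.525},x]$ contains a prime.
\end{theorem}

\begin{theorem}[Hajnal and Szemer\'edi~\cite{HS}]\label{thm:HS}
A graph with $jm$ vertices and minimum degree at least $(j-1)m$ contains $m$ vertex-disjoint copies of $K_j$.
\end{theorem}

\section{Operations on words}\label{sec:ops}

A \emph{multigraph} is an integer combination of pairs $xy$ of distinct vertices; multiplicities may be negative. It is a \emph{graph} if they are all $0$ or $1$, and it is \emph{divisible} if every degree is a multiple of $2k$.

A \emph{word} is a sequence $\bw=w_1w_2\cdots$ of vertices in which terms within distance $k$ are distinct. We put $M(\bw)=\sum_{0<j-i\leq k}w_iw_j$. For a \emph{cyclic word} $T$ with terms $w_i$ we read indices cyclically and put $M(T)=\sum_i\sum_{j=1}^kw_{i-j}w_i$; this multigraph is divisible. We write $\overline{\bw}$ for $\bw$ read cyclically. If $G=M(T_1)+\cdots+M(T_c)$, we say that $G$ is a \emph{sum of} these cyclic words, and if $c=1$ we call $T_1$ a \emph{tour} of $G$. Thus Theorem~\ref{thm:tour} asks for a tour of $K_n$. Subwords always consist of consecutive terms, and they are \emph{disjoint} if they occupy disjoint positions. A \emph{cut} is a word $AB$ with $2k$ distinct terms, where $|A|=|B|=k$.

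Any ordering of the vertices of $K_{2k+1}$ is a tour. The graph $K_{k+1}(2)$, with parts $\{x_i,x_i'\}$ listed in any order, has the tour $x_0\cdots x_kx_0'\cdots x_k'$. We call this graph, with such a tour, a \emph{strand}.

A \emph{site} is a word $uPabP'v$ where $|P|=|P'|=k-1$ and the \emph{corners} $u,a,b,v$ are distinct vertices. If a word contains this site, then exchanging $a$ and $b$ adds
\begin{equation}\label{E:switch}
ub+av-ua-bv
\end{equation}
to its multigraph. We call~\eqref{E:switch} a \emph{switch}, with \emph{sides} $\{u,b\}$ and $\{a,v\}$. In a strand, any two consecutive parts are the sides of the switch at some site.

\begin{lemma}\label{lem:join}
Let $AB$ be a cut and $P$ a word, possibly empty. Suppose that the cyclic words $T_1$ and $T_2$ contain $AB$ and $BPA$ respectively. Then $M(T_1)+M(T_2)-M(\overline{ABP})$ has a tour containing the remainder of $T_1$ and the remainder of $T_2$ as disjoint subwords.
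\end{lemma}
\begin{proof}
Write $T_1=\overline{ABR_1}$ and $T_2=\overline{BPAR_2}$, and take $\overline{BR_1AR_2}$. Each term of $R_1A$ has the same $k$ predecessors as in $T_1$, and each term of $R_2B$ has the same $k$ predecessors as in $T_2$. The terms of $B$ in $T_1$ and of $PA$ in $T_2$ account for $M(\overline{ABP})$.
\end{proof}

Let $G$ be a graph with a proper colouring by at most $J$ colours, and let $m>2J^2$ be a prime power. Regard the colours as elements of $\bF_m$. The \emph{blow-up} $G(m)$ has vertex set $V(G)\times\bF_m$, with $(x,\xi)$ joined to $(x',\xi')$ whenever $xx'$ is an edge of $G$. We say that $(x,\xi)$ lies \emph{over} $x$ and has \emph{coordinate} $\xi$. For $z=(\alpha,\beta)\in\bF_m^2$, put $\lambda_i(z)=\alpha+i\beta$, and put $x_z=(x,\lambda_i(z))$ when $x$ has colour $i$. The map $x\mapsto x_z$ gives a \emph{copy} $G_z$ of $G$, and these $m^2$ copies decompose $G(m)$.

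\begin{lemma}\label{lem:blowup}
Let $AB$ be a cut with $M(AB)\subseteq G$. For each $z\in\bF_m^2$, let $T_z$ be a cyclic word containing $A_zB_z$, and open it between $A_z$ and $B_z$. The resulting words can be concatenated in either of the following ways without changing the total multigraph.
\begin{itemize}
\item[(i)] For any given $z_0$, the word $T_{z_0}$ is closed up again and all the others form one cyclic word.
\item[(ii)] If $m$ is prime, they form two cyclic words. On the set of indices $z$ used in either of these, each $\lambda_i$ takes all values equally often.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu$ be an affine permutation of $\bF_m^2$ such that $z\mapsto(\lambda_i(z),\lambda_j(\mu z))$ is bijective for all colours $i\neq j$. Follow each $A_z$ by $B_{\mu z}$. This gives one cyclic word for each cycle of $\mu$. If $a\in A$ and $b\in B$ are within distance $k$ in $AB$, then the pairs $a_zb_{\mu z}$, like the pairs $a_zb_z$, run once through the $m^2$ edges over $ab$. So the total multigraph is unchanged.

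The condition on $\mu$ fails only if its linear part maps $\ker\lambda_i$ onto $\ker\lambda_j$ for some $i\neq j$. If any given $\mu$ is conjugated by a random element of $\mathrm{GL}_2(\bF_m)$, this has probability at most $1/m$ for each pair $(i,j)$, so at most $1/2$ in all.

For (i), start from multiplication by a primitive element of $\bF_{m^2}$, and conjugate further by a translation to move the fixed point to $z_0$. For (ii), start from $(\alpha,\beta)\mapsto(\alpha+1,\zeta\beta)$, where $\zeta$ is a primitive root. Its two cycles are a line and the complement of that line. After conjugation, the line is parallel to some $\ker\lambda_i$ with probability less than $1/2$.
\end{proof}

\section{Absorbing words}\label{sec:absorb}

A \emph{load} consists of a divisible multigraph $H$ with non-negative multiplicities, words $\bu_1,\ldots,\bu_j$, and a set of \emph{foreign} vertices, subject to two conditions on $E=H-\sum_iM(\bu_i)$.
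\begin{itemize}
\item Every multiplicity in $E$ is at least $-1$. The edges of multiplicity $-1$ are said to be \emph{borrowed}.
\item No foreign vertex meets an edge of $E$, or is among the first $k$ or last $k$ terms of a word $\bu_i$.
\end{itemize}
The \emph{size} of the load is the number of edges of $H$ plus the total length of the words.

\begin{lemma}\label{lem:absorb}
Given a load of size $e\geq1$, there are words $\bw$ and $\bw'$ of length $O(k^3e)$, on the \emph{old} vertices of the load and some \emph{new} vertices, with the following properties.
\begin{itemize}
\item[(i)] They have the same first $k$ terms and the same last $k$ terms, $M(\bw')=M(\bw)+H$, and $\bw'$ contains the $\bu_i$ as disjoint subwords.
\item[(ii)] $M(\bw)$ is a graph, it avoids the foreign vertices, and each of its edges joining two old vertices is borrowed.
\item[(iii)] Each new vertex occurs at most $4k$ times in $\bw$.
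\end{itemize}
\end{lemma}
\begin{proof}
For an old vertex $x$, let $d(x)$ be $\deg_H(x)/2k$ minus the number of occurrences of $x$ in the $\bu_i$. Note that $d(x)=0$ if $x$ is foreign. Take a word of distinct new vertices, divided into $O(e)$ intervals of length $2k$. Form $\bw_0'$ from it by inserting the words $\bu_i$, and $d(x)$ single terms $x$ for each $x$ with $d(x)>0$. Form $\bw_0$ from it by inserting $-d(x)$ single terms $x$ for each $x$ with $d(x)<0$. Make each insertion between a different pair of consecutive intervals. Then
\[
E'=H-M(\bw_0')+M(\bw_0)
\]
has all degrees zero, avoids the foreign vertices, and has $O(k^2e)$ edges. Its negative edges have multiplicity $-1$ and are not edges of the graph $M(\bw_0)$. Those joining two old vertices are borrowed. Each new vertex meets at most $k$ positive edges.

Decompose $E'$ into closed walks whose edges alternate in sign. Consider one of them, $\sum_{i=1}^{2h}(-1)^ix_ix_{i+1}$, where $h\geq2$ and indices are taken modulo $2h$. With further new vertices $y_1,\ldots,y_{2h}$, it equals
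\begin{multline*}
\sum_{i=1}^{2h}(-1)^i\bigl(x_ix_{i+1}-x_{i+1}y_{i+1}+y_{i+1}y_i-y_ix_i\bigr)\\
-\sum_{i=1}^{h-1}(-1)^i\bigl(y_iy_{i+1}-y_{i+1}y_{2h-i}+y_{2h-i}y_{2h+1-i}-y_{2h+1-i}y_i\bigr).
\end{multline*}
Thus $E'$ is a sum of switches. Each negative edge of $E'$ is negative in exactly one of them, and each auxiliary edge is positive in one and negative in one.

For each switch, form a site $uPabP'v$ in which $P$ and $P'$ consist of further new vertices. By the symmetry of~\eqref{E:switch}, either diagonal of the $4$-cycle may serve as $ab$. We use $x_iy_{i+1}$ in the first sum and $y_iy_{2h-i}$ in the second. Append all these sites to $\bw_0$, with $2k$ further new vertices before each site and at the end, to obtain $\bw$. Append the same word to $\bw_0'$, with $a$ and $b$ exchanged in every site, to obtain $\bw'$.

Now (i) holds by the definition of $E'$. The edges $ua$, $ab$ and $bv$ of all the sites are distinct, and lie outside $M(\bw_0)$. Every other edge of $M(\bw)-M(\bw_0)$ has an end that occurs just once in $\bw$ and has distinct neighbours. This gives (ii). Finally, a new vertex of $\bw_0$ is a corner of at most $2k$ sites, and each $y_i$ is a corner of at most four.
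\end{proof}

\section{A flexible decomposition}\label{sec:flex}

Put $L=(k+1)^{10}$, so that $L\geq729k^4$. The parts of a complete $L$-partite graph will be called \emph{cells}.

\begin{proposition}\label{prop:flex}
There are integers $c,h,q\leq k^{O(1)}$, where $q$ is a power of $2$, $2k(k+1)\mid h$ and $h\geq2(k+1)(k+2)^{C_0}$, such that the following holds. Let $\nu\geq1$, let $Q\geq q^9\nu^2$ be a power of $q$, and let $F=K_L(hQ)$. Then there are $c$ cuts on $2kc$ distinct vertices of $F$, called \emph{anchors}, with this property. Let $\cS$ be any set of at most $\nu$ switches such that
\begin{itemize}
\item[(a)] each switch has one side in one cell and the other side in another, and contains at most one anchor;
\item[(b)] the vertices common to any two switches lie in a single cell.
\end{itemize}
Then $F+\sum\cS$ is a sum of $c$ cyclic words, the $i$th of which contains the $i$th cut.
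\end{proposition}
\begin{proof}
\emph{Step 1: a small decomposition.} Let $m_0=k(k+1)(k+2)^{C_0}L$. Divide the cells of $K_L(m_0)$ into $k+1$ equal classes, apply Theorem~\ref{thm:wilson} to the edges between classes, and repeat within each class. This decomposes $K_L(m_0)$ into copies of $K_{k+1}$. Doubling every vertex decomposes $G_0=K_L(2m_0)$ into $c_0\leq k^{O(1)}$ strands. Any two cells are both met by $m_0^2\geq L^2$ strands. So we may choose a different strand for each pair of cells, and order it so that its parts in these cells are consecutive. Every pair of cells then contains the sides of the switch at some site.

Choose a prime $p\leq k^{O(1)}$ with $p>16k^2c_0+2L^2$, and put $h=2m_0p$. Colour $G_0$ by its cells. By Lemma~\ref{lem:blowup}(ii), applied to the copies of each strand, $G_1=G_0(p)=K_L(h)$ is a sum of $2c_0$ cyclic words. Fix one of these, and consider its subwords lying over a given cut or site of the strand. At most a proportion $1/p$ of them have a given vertex in a given position.

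Choose a \emph{first cut} in each of the $2c_0$ cyclic words. Let $Z$ be the set of vertices in these cuts, so $|Z|\leq4kc_0$. Since $p>16k^2c_0$, we can choose a \emph{second cut} in each cyclic word so that the second cuts avoid $Z$ and have no vertices in common. Likewise, for each pair of cells we can choose a site whose corners avoid $Z$ and whose switch has its sides in those cells.

\emph{Step 2: rearrangements.} Choose $q\leq k^{O(1)}$ to be a power of $2$ exceeding $2L^2+8kc_0$. Label the cells by elements of $\bF_q$, and identify $F$ with $G_1(Q)$. Apply Lemma~\ref{lem:blowup}(i) with $z_0=0$ at each first cut. This expresses $F$ as a sum of $c=4c_0$ cyclic words, each term of which belongs to a copy of $G_1$. Call a vertex of $F$ \emph{mobile} if it does not lie over $Z$. A term that is a mobile vertex belongs to the same copy as all the terms within distance $k$ of it.

Let $U$ be an $\bF_q$-subspace of $\bF_Q$, and let $S$ be a coset of $U^2$ in $\bF_Q^2$. The copies of $G_1$ indexed by $S$ form a complete $L$-partite graph $F_S$, whose vertices in cell $i$ are those with coordinate in $\lambda_i(S)$. Take any permutation of the mobile vertices of $F_S$ that preserves cells, and apply it to the terms belonging to these copies. The edges of $F_S$ with a mobile end are permuted among themselves, and all other edges are unaffected. So this \emph{rearrangement on $S$} does not change the total multigraph.

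The second cuts in the copies $(0,0)$ and $(1,0)$ give one cut in each of our $c$ cyclic words, on $2kc\leq q$ distinct mobile vertices. By a rearrangement on $S_0=\bF_q^2$, we make the coordinates of these vertices distinct. These are the cuts and anchors of the proposition.

\emph{Step 3: the switches.} Any permutation that preserves cells is an automorphism of $F$. So we may relabel the other vertices of the switches in $\cS$ freely within their cells. Make them mobile, and choose their coordinates independently and uniformly in $\bF_Q$. Write $\xi_y$ for the coordinate of $y$.

For $i\neq j$, let $\varepsilon_{ij}\in\bF_q^2$ be the vector with $\lambda_i(\varepsilon_{ij})=1$ and $\lambda_j(\varepsilon_{ij})=0$. To a switch with side $\{u,b\}$ in cell $i$ and side $\{a,v\}$ in cell $j$, associate the set $S$ of all vectors
\begin{equation}\label{E:footprint}
\sum_{y\in\{u,b,a,v\}}\xi_y\theta_y,\qquad\text{where }\theta_y\in\bF_q^2,\quad\theta_u+\theta_b=\varepsilon_{ij},\quad\theta_a+\theta_v=\varepsilon_{ji}.
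\end{equation}
This is a coset of $U^2$, where $U$ is spanned by $\xi_b-\xi_u$ and $\xi_v-\xi_a$. The graph $F_S$ contains $u,b,a,v$.

We claim that two expressions~\eqref{E:footprint} from different switches are equal with probability at most $1/Q$. This is clear unless every vertex other than an anchor has the same coefficient in both, so suppose that it does. By (a), we may assume that the side $\{a,v\}$ of the first switch has no anchor. Then $a$ or $v$ has a non-zero coefficient, and so lies in the second switch. By (b), all common vertices lie in cell $j$. The other sides of the two switches, in cells $i$ and $i'$ say, are therefore disjoint, and only anchors in them can have non-zero coefficients. So they contain distinct anchors $u$ and $u'$, with coefficients $\varepsilon_{ij}$ and $\varepsilon_{i'j}$. Neither side in cell $j$ has an anchor, so summing the coefficients there gives $\varepsilon_{ji}=\varepsilon_{ji'}$, whence $i=i'$. The two expressions now differ by $(\xi_u-\xi_{u'})\varepsilon_{ij}\neq0$. This proves the claim.

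Each expression~\eqref{E:footprint} involves a random coordinate, and so lies in $S_0$ with probability at most $q/Q$. There are $q^4$ expressions for each switch, and
\[
\nu^2q^8+\nu q^5+(4\nu+q)^2<Q.
\]
So with positive probability the coordinates are distinct, and the sets $S$ are disjoint from one another and from $S_0$.

For each switch, take the site chosen in Step~1 for its two cells, in some copy indexed by $S$. This site survived the opening of the first cuts, because its middle terms are mobile. By a rearrangement on $S$, make its corners $u,a,b,v$, and then exchange $a$ and $b$. These operations take place in disjoint sets of copies and leave our $c$ cuts intact. Together they add $\sum\cS$ to the total multigraph.
\end{proof}

\section{Tours of complete multipartite graphs}\label{sec:gadget}

Put $D=(k+1)L$. We always regard the parts of $K_D(g)$ as grouped into $L$ cells of $k+1$ parts each.

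\begin{proposition}\label{prop:gadget}
For each $e\geq1$ there is a multiple $g$ of $2k$, with $e\leq g\leq(ke)^{O(1)}$, such that $\Gamma=K_D(g)$ has the following property. Take any load of size at most $e$ whose foreign vertices are its vertices outside $\Gamma$, and whose borrowed edges join different cells. Then $\Gamma+H$ has a tour containing the words of the load as disjoint subwords.
\end{proposition}

By Lemma~\ref{lem:absorb}, we can add $H$ at the cost of covering the edges of a word $\bw$ a second time. We shall extend $\bw$ to a cyclic word and run $2k+1$ further cyclic words parallel to it. Switches then convert the edges of all these words into strands that have been kept in reserve.

\begin{proof}
Take $c,h,q$ from Proposition~\ref{prop:flex}, and let $C_1$ be a large absolute constant. Let $Q_1$ be the least power of $q$ exceeding $k^{C_1}e$, and put
\[
m_1=\frac{h}{2(k+1)},\qquad\Delta=m_1Q_1,\qquad\ell=L\Delta^2,\qquad\nu=k(k+1)\ell.
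\]
Let $Q_2$ be the least power of $q$ exceeding $q^9\nu^2$, and put $g=2m_1Q_1Q_2$. The edges of $\Gamma$ between different cells form the graph $F$ of Proposition~\ref{prop:flex}, with $Q=Q_1Q_2$. Each choice in Steps 1 and 2 below must avoid at most $k^{O(1)}e$ vertices, with an exponent independent of $C_1$. We may therefore assume that this number is less than $Q_1$.

\emph{Step 1: the reserve.} Apply Theorem~\ref{thm:wilson} to $K_{k+2}(m_1)$ and delete one part. This decomposes $K_{k+1}(m_1)$ into copies of $K_{k+1}$, some $m_1$ of which partition the vertices. By doubling, $K_{k+1}(2m_1)$ decomposes into $m_1^2$ strands. We can give each strand a \emph{type}, $0$ or $1$, so that every vertex lies in strands of both types.

Identify each cell with the blow-up of $K_{k+1}(2m_1)$ by $Q_1$ and then by $Q_2$. Let $\tau$ be a strand of type $i$. In the first blow-up, give its vertices different colours. Then $\tau(Q_1)$ is a sum of $Q_1^2$ strands, any two of which share at most one vertex. By Lemma~\ref{lem:blowup}(i), it is also a sum of two cyclic words. In the second blow-up, colour by the $k+1$ parts. Keep the copy $(i,0)$ of $\tau(Q_1)$ as $Q_1^2$ \emph{reserve strands}. By Lemma~\ref{lem:blowup}(i), the other copies sum to two cyclic words, which we call \emph{cell words}. In each of them, choose a cut inside the copy $(1-i,0)$.

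Thus $\Gamma$ is the sum of $F$, of $2Lm_1^2$ cell words and of $\ell$ reserve strands. Call a vertex a \emph{reserve vertex} if its last coordinate is $0$ or $1$. The chosen cuts consist of reserve vertices. Each reserve vertex lies in at most $\Delta$ reserve strands, among which are $Q_1$ that pairwise meet only at that vertex.

By relabelling within parts, we may assume that the vertices of the load in $\Gamma$ are reserve vertices. By the symmetry of $F$, we may place the anchors anywhere in their cells. We take them to be reserve vertices outside the load, all those in one cell lying over the same vertex of $K_{k+1}(2m_1)$. Then no reserve strand contains two anchors.

\emph{Step 2: the absorbing word.} Choose reserve strands $\sigma_1,\ldots,\sigma_{2k}$ in different cells, avoiding the anchors and the load. Write the tour of $\sigma_i$ as $x_i^0x_i^1\cdots x_i^{2k+1}$. Consider the following $k^{O(1)}$ cuts: the $c$ cuts of Proposition~\ref{prop:flex}, the cuts chosen in the cell words, and the cuts $x_1^j\cdots x_{2k}^j$ for $1\leq j\leq2k+1$. For each such cut $AB$, add $M(\overline{AB})$ to $H$ and add the word $BA$ to the load. This creates no new borrowed edges. Let $H^*$ be the enlarged multigraph, and apply Lemma~\ref{lem:absorb} to obtain $\bw$ and $\bw'$.

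Take the new vertices to be distinct reserve vertices that are not old and lie outside $\sigma_1,\ldots,\sigma_{2k}$. Each has at most $8k^2<L$ neighbours in $M(\bw)$, so we can choose them greedily so that every edge of $M(\bw)$ joins different cells. Next, for each term of $\bw$ in turn, choose a reserve strand through that term. We require its other vertices to be neither old nor new, and to lie outside $\sigma_1,\ldots,\sigma_{2k}$ and all the strands already chosen.

\emph{Step 3: ordering the reserve.} We arrange all $\ell$ reserve strands in a cycle. It will contain two prescribed segments: $\sigma_1,\ldots,\sigma_{2k}$, and the strands chosen for $\bw$, in order. Call two strands \emph{near} if they are within distance $k$ in the cycle. We require the following.
\begin{itemize}
\item[(1)] Near strands lie in different cells, and do not both contain anchors.
\item[(2)] Strands within distance $2k$ are vertex-disjoint.
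\item[(3)] There are no two different near pairs $\{\sigma,\sigma'\}$ and $\{\tau,\tau'\}$ such that $\sigma$ meets $\tau$ and $\sigma'$ meets $\tau'$.
\end{itemize}
Begin with a cycle of $\ell/2$ empty places, and put in the two segments more than $2k$ places apart. Two strands chosen for $\bw$ meet only if they were chosen for the same vertex. Moreover $M(\bw)$ is a graph, and it has no edge joining two anchors or two vertices of $\sigma_1\cup\cdots\cup\sigma_{2k}$, since no such edge is borrowed. So (1)--(3) hold at this stage.

At any stage, say that $\sigma$ and $\sigma'$ \emph{clash} if they lie in the same cell, or both contain anchors, or there is a near pair $\{\tau,\tau'\}$ with $\tau$ meeting $\sigma$ and $\tau'$ meeting $\sigma'$. A strand clashes with at most
\[
\Delta^2+2kc\Delta+2k(2k+2)^2\Delta^2\leq20k^3\Delta^2
\]
others. Conditions (1)--(3) are preserved when we add a strand that clashes with none of the (at most $4k$) strands within distance $2k$ of its place. Since $80k^4\Delta^2<\ell/4$, we can fill the empty places one at a time. We then insert each remaining strand between two consecutive strands, outside the prescribed segments. At least $\ell/4$ gaps are available, and clashes exclude at most $80k^4\Delta^2$ of them. Insertion brings no two old strands closer together, so (1)--(3) continue to hold.

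\emph{Step 4: the tour.} Number the strands $\sigma_1,\ldots,\sigma_\ell$ around the cycle, and extend the notation $x_i^0\cdots x_i^{2k+1}$ to all of them. When $\sigma_i$ was chosen for a term of $\bw$, let $x_i^0$ be that term. Put $T_j=\overline{x_1^j\cdots x_\ell^j}$ for $0\leq j\leq2k+1$, so that $T_0$ contains $\bw$.

The strand on $0,1,\ldots,2k+1$ is $K_{2k+2}$ with a perfect matching removed, so it decomposes into $2k$ perfect matchings. Note that $2k+2$ divides $\ell$. To a near pair $\{\sigma_i,\sigma_{i'}\}$, assign the matching that contains the pair $\{i,i'\}$ reduced modulo $2k+2$. The $2k$ near pairs containing a given strand receive each matching once. For each near pair, and each edge $\{j,j'\}$ of its matching, take the switch
\[
x_i^jx_i^{j'}+x_{i'}^jx_{i'}^{j'}-x_i^jx_{i'}^j-x_i^{j'}x_{i'}^{j'}.
\]
By (1) and (3), this set $\cS$ of $\nu$ switches satisfies (a) and (b) of Proposition~\ref{prop:flex}. Moreover
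\[
\sum\cS=\sum_{i=1}^\ell\sigma_i-\sum_{j=0}^{2k+1}M(T_j).
\]
Hence $\Gamma$ is the sum of the $c$ cyclic words for $F+\sum\cS$, the cell words, and $T_0,\ldots,T_{2k+1}$.

Replace $\bw$ by $\bw'$ in $T_0$, which adds $H^*$ to the total. Each of the other cyclic words contains its own cut $AB$ from Step~2, and $\bw'$ contains $BA$. Join them to $T_0$ one at a time by Lemma~\ref{lem:join}. This subtracts each $M(\overline{AB})$ and preserves the words of the original load, giving the required tour of $\Gamma+H$.
\end{proof}

\section{Tours of complete graphs}\label{sec:complete}

\subsection{Frames}

The next lemma supplies words that cover the edges at foreign vertices.

\begin{lemma}\label{lem:foreign}
Let $N$ and $X$ be disjoint sets with $|N|\geq100k^3$ and $|X|\leq4k$. Let $H$ be a divisible graph on $N\cup X$ containing all edges between $N$ and $X$. Let $R$ be a graph on $N$ with minimum degree at least $(1-1/8k)|N|$. Then there are words, of total length at most twice the number of edges of $H$, that together cover each edge of $H$ meeting $X$ exactly once, each edge of $R$ at most once, and no other pair. The first $k$ and last $k$ terms of each word lie in $N$.
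\end{lemma}
\begin{proof}
For each edge $xx'$ of $H$ inside $X$, take a word $Axx'B$, where the cut $AB$ is a clique of $R$. Choose these cliques greedily to be vertex-disjoint; they use at most $16k^3$ vertices in all.

Now treat each $x\in X$ in turn. Let $N_x\subseteq N$ be the set of vertices whose edges to $x$ are still uncovered. Its size is a multiple of $2k$, and is at least $0.84|N|$. At most $2k(4k+1)\leq9k^2$ edges of $R$ have been used at any vertex, and $|N|/8k+9k^2\leq|N_x|/2k$. So by Theorem~\ref{thm:HS}, the unused edges of $R$ contain a partition of $N_x$ into cliques of size $2k$. Write each as a cut $AB$, and take the word $AxB$.
\end{proof}

Let $e\geq D^2$, and take $g$ from Proposition~\ref{prop:gadget}. A \emph{frame of order $g$} is a partition of a set into classes $P_1,\ldots,P_D$ and $\omega$ further classes of size $2k$, called \emph{groups}. Each $P_i$ is divided into $m$ \emph{clusters} of size $g$, where
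\begin{equation}\label{E:frame}
m\text{ is prime},\qquad m\geq D^2g,\qquad\omega\leq m/(D^2g).
\end{equation}
The \emph{graph of the frame} joins every two vertices in different classes.

\begin{lemma}\label{lem:frame}
Take a frame of order $g$. For each group $\gamma$, let $\Lambda_\gamma$ be a subset of a cluster, possibly empty, of size divisible by $2k$, and suppose that these sets are disjoint. Let $G$ be the graph of the frame with the edges between each $\gamma$ and $\Lambda_\gamma$ removed.

Suppose we are given loads of size at most $e/2$ with no borrowed edges. Each has its non-foreign vertices in a single cluster, and its foreign vertices outside $P_1\cup\cdots\cup P_D$. Suppose that each cluster has at most $g$ loads, and that one load is distinguished. Then $G$ plus the multigraphs of the loads is a sum of two cyclic words. One contains the words of the distinguished load, and the other contains the words of all the other loads as disjoint subwords.
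\end{lemma}
\begin{proof}
Let $\Gamma=K_D(g)$, coloured by its parts. Identify the graph between the sets $P_i$ with $\Gamma(m)$, so that a cluster consists of the vertices of some $P_i$ with a given coordinate. Call the copy $\Gamma_{(\alpha,\beta)}$ a \emph{block} of \emph{slope} $\beta$. A block has one cluster in each $P_i$, the blocks of one slope partition the clusters, and two blocks share at most one cluster. Choose coordinates so that the distinguished load lies in $\Gamma_0$, and give it to that block.

Divide each cluster into $g/2k$ numbered \emph{pieces} of size $2k$, so that each $\Lambda_\gamma$ is a union of pieces. Set aside $g$ slopes for each $P_i$, and a slope $\beta(\gamma,j)$ for each group $\gamma$ and each $j\leq g/2k$. Take all these slopes to be distinct and non-zero. By~\eqref{E:frame}, at least $m/2$ non-zero slopes remain; call them \emph{free}. Using the slopes set aside for the sets $P_i$, give each remaining load its own block through its cluster.

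Next we select, for each pair $\{\gamma,\gamma'\}$ of groups, its own block of free slope. Say that $\gamma$ \emph{uses} the cluster containing $\Lambda_\gamma$ (if this is non-empty), and the clusters of every block selected for a pair containing $\gamma$. We insist that no cluster is used twice by $\gamma$, and that each block of slope $\beta(\gamma,1)$ contains at most one cluster used by $\gamma$. To maintain this, a newly selected block need only avoid a set of at most $2D(D\omega+1)$ clusters. Each cluster lies in $m$ blocks, and
\[
2D(D\omega+1)m+\omega^2\leq5m^2/g<m^2/2,
\]
so the selection can be made greedily.

We now distribute the edges of $G$ that meet the groups. To the block selected for $\{\gamma,\gamma'\}$, give the complete tripartite graph on $\gamma$, $\gamma'$ and $N$, where $N$ is the union of the first pieces of its clusters. To each block of slope $\beta(\gamma,j)$, give the complete bipartite graph on $\gamma$ and $N$. Here $N$ is the union of the $j$th pieces of its clusters, omitting any piece whose edges to $\gamma$ were removed or have already been given out. At most one piece is omitted. These graphs are divisible, and they partition the edges in question. No block has received more than one graph or load.

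Fix a cut $AB$ in $\Gamma$ whose terms lie in different cells. Turn each of the graphs just defined into a load by Lemma~\ref{lem:foreign}, with the vertices of the groups as foreign vertices. In the block $\Gamma_z$, we take $R$ to consist of the pairs of $N$ that join different cells and are not in $M(A_zB_z)$. The lemma applies because $|N|\geq2k(D-1)$ and $N$ has at most $2k(k+1)$ vertices in each cell.

Finally, add the word $A_zB_z$ to the load of every block $\Gamma_z$, starting from the empty load if the block has none. Each load now has size at most $e$, and borrows only edges between different cells. Apply Proposition~\ref{prop:gadget} to every block, and then Lemma~\ref{lem:blowup}(i) with $z_0=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tour}}

\emph{Step 1: parameters.} Let $g_1$ be given by Proposition~\ref{prop:gadget} with $e=D^2$, and put $\eta=1/(D^3g_1^2)$. By Theorem~\ref{thm:primes}, there is an integer $\rho\leq k^{O(1)}$ such that every multiple $x\geq\rho$ of $2k$ can be written as
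\begin{equation}\label{E:split}
x=Dmg_1+2k\omega,\qquad\eta x\leq2k\omega\leq2\eta x,
\end{equation}
where $m\geq D^2g_1$ is prime. Then~\eqref{E:frame} holds with $g=g_1$. Fix one such expression for each $x$. Let $g_2\leq k^{O(1)}$ be given by Proposition~\ref{prop:gadget} with $e=100\rho^2/\eta$.

Let $m_*$ be the largest prime not exceeding $(n-1)/(Dg_2)$, and write $n-1=Dm_*g_2+2k\omega_*$. If $C$ is large enough, Theorem~\ref{thm:primes} gives $\omega_*\leq m_*^{0.7}$, and~\eqref{E:frame} holds for $m_*$, $\omega_*$ and $g_2$.

\emph{Step 2: the frames.} Set aside a vertex $\infty$. Divide the others into $D$ sets $P_i^*$ of size $m_*g_2$ and $\omega_*$ groups. These are the classes of the \emph{root} frame, of order $g_2$; its clusters will be chosen shortly.

Divide each $P_i^*$ according to~\eqref{E:split} into the classes of a frame of order $g_1$. Divide the $D$ large classes of that frame in the same way, and continue until the large classes have size less than $\rho$. Call these final classes \emph{leaves}. They have a common size $\rho_0$, which is a multiple of $2k$ with $D^2\leq\rho_0<\rho$. Call the groups of the frames other than the root \emph{fillers}. Each $P_i^*$ is partitioned into leaves and fillers.

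The fillers occupy at least a proportion $\eta$ of $P_i^*$, and $\rho_0\leq\eta g_2$. So $P_i^*$ has at most
\[
(1-\eta)m_*g_2/\rho_0\leq m_*\lfloor g_2/\rho_0\rfloor
\]
leaves. We may therefore share its leaves among $m_*$ clusters, and bring each cluster to size exactly $g_2$ with fillers. This defines the clusters of the root.

Each division multiplies the number of large classes by $D$, and reduces their size by a factor of at most $D/(1-2\eta)\leq D^{1.1}$. So there are at least $(m_*g_2/\rho)^{0.9}\geq\omega_*$ leaves. Assign a different leaf $\Lambda_\gamma$ to each group $\gamma$ of the root. In the other frames, take all the sets $\Lambda_\gamma$ to be empty.

\emph{Step 3: the loads.} In each leaf choose three disjoint sets of size $2k+1$, called \emph{links}. Write each link as $ABy$, where $AB$ is a cut. Give the root the following loads.
\begin{itemize}
\item For each filler, written as a cut $AB$, take the complete graph on the filler and $\infty$. The vertex $\infty$ is foreign, and the only word is $A\infty B$.
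\item For each leaf $\Lambda$, take the complete graph on $\Lambda\cup X$. The set of foreign vertices is $X=\gamma\cup\{\infty\}$ if $\Lambda=\Lambda_\gamma$, and $X=\{\infty\}$ otherwise. The words are the cuts $AB$ of the three links, together with those given by Lemma~\ref{lem:foreign}, where $N=\Lambda$ and $R$ consists of the pairs not inside a link.
\end{itemize}
These loads borrow no edges. Their graphs, together with the graphs $G$ of Lemma~\ref{lem:frame} for all the frames, partition the edges of $K_n$.

A \emph{link load} is the complete graph on a link $ABy$, with the single word $ByA$ and no foreign vertices. Give the root one link load, on the third link of some leaf, and let this be its distinguished load. Assign to every other frame the leaf reached by entering its class $P_2$ and then always entering the class $P_1$. Different frames receive different leaves. Choose the clusters of the frame so that the first two links of its leaf lie in one cluster. Give the frame the two corresponding link loads, and distinguish one of them.

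\emph{Step 4: the tour.} Apply Lemma~\ref{lem:frame} to every frame. We obtain cyclic words whose sum is $K_n$ plus the graphs of the link loads. One cyclic word $T$, from the root, contains the cuts $AB$ of all the links as disjoint subwords. Each of the others contains $ByA$ for its own link, and each link load arises once in this way. Join these words to $T$ one at a time, using Lemma~\ref{lem:join} with $P=y$. Each step subtracts the complete graph $M(\overline{ABy})$ of one link load, and preserves the remaining cuts. The result is a tour of $K_n$.

This proves Theorem~\ref{thm:tour}. Theorem~\ref{thm:main} follows by Lemmas~\ref{lem:lower} and~\ref{lem:reduction}.\qed

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} leaves only finitely many values of $f_k(n)$ undetermined for each $k$. However, we have not found the point at which the formula begins to hold.

\begin{open}
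Let $n_0(k)$ be the least integer such that $f_k(n)=rn+\max(k-t,0)$ for all $n\geq n_0(k)$. Determine the order of growth of $n_0(k)$.
\end{open}

Proposition~\ref{prop:small} and Theorem~\ref{thm:main} give $(1/3-o(1))k^2\leq n_0(k)\leq k^C$. Our construction nests many blow-ups, and we do not expect it to come close to the lower bound.

Our proof also relies on the symmetry of complete multipartite graphs. It is natural to ask how far this is needed.

\begin{open}
For fixed $k$, what minimum degree forces every large divisible graph to have a tour?
\end{open}

\end{document}
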